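\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\LP}{\mathcal{L-P}}
\newcommand{\LPs}{\mathcal{L-P^*}}
\newcommand{\ZR}{Z_{\mathbb{R}}}

\begin{document}

\title{On real critical points of logarithmic derivatives:\\
a short proof of the Hawaii conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi$ be a real polynomial or, more generally, a function in the
class $\LPs$, and let $\varphi$ and $\varphi'$ have $2m$ and $2m_1$ nonreal
zeroes. M.\,Tyaglov proved that the number of real zeroes of
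$(\varphi'/\varphi)'$, counting multiplicities, lies between $2m-2m_1$ and
$2m$. The upper bound had been known as the Hawaii conjecture. We give a
short proof of both bounds, and of Tyaglov's inequality between the numbers
of real zeroes of $(\varphi'/\varphi)'$ and $(\varphi''/\varphi')'$.
\end{abstract}

\section*{Introduction}

This paper is about the real zeroes of the function $Q$ defined by
\begin{equation*}
L=\frac{\varphi'}{\varphi},\qquad
Q=Q[\varphi]=L'=\frac{\varphi\varphi''-(\varphi')^2}{\varphi^2},
\end{equation*}
where $\varphi$ belongs to the class $\LPs$
(Definition~\ref{def.class}), which contains all nonzero real polynomials.
We write $\ZR(Q)$ for the number of these zeroes, counting multiplicities.

If a nonconstant real polynomial has only real zeroes, then its function $Q$
is negative on the real axis. T.\,Craven, G.\,Csordas and
W.\,Smith~\cite{CCS} proposed the following quantitative form of this fact.

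\vspace{0.2cm}

\noindent\textbf{The Hawaii conjecture.} \textit{The inequality
$\ZR(Q)\leqslant2m$ holds for every nonconstant real polynomial with $2m$
nonreal zeroes.}

\vspace{0.2cm}

Special cases were settled by T.\,Sheil-Small~\cite[Chapter~9]{SheilSmall},
and a topological approach was suggested by J.\,Borcea and
B.\,Shapiro~\cite{BorceaShapiro}. The conjecture was proved by
M.\,Tyaglov~\cite[Theorem~4.1]{Tyaglov}, who showed that
\begin{equation*}
2m-2m_1\leqslant\ZR(Q)\leqslant2m
\end{equation*}
for $\varphi\in\LPs$, where $2m_1$ is the number of nonreal zeroes of
$\varphi'$. Most of his paper goes into the inequality
\begin{equation*}
\ZR(Q)\leqslant2m-2m_1+\ZR(Q_1),\qquad Q_1=Q[\varphi'],
\end{equation*}
for functions with a certain \textit{property~A}
\cite[Theorem~3.16]{Tyaglov}. There the real axis is divided by the zeroes of
$\varphi$, $\varphi'$, $\varphi''$ and $Q_1$. The pieces are examined
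according to the parities of the numbers of zeroes they contain, and four
types of functions $\varphi$ are treated separately.

More recently, D.\,Gnatyuk and M.\,Tyaglov~\cite{GnatyukTyaglov} raised the
question of a simpler proof, even for polynomials. Using Cauchy indices, they
obtained the lower bound for polynomials, with $p'+\sigma p$ in place of
$p'$, and showed that it is attained when $Q[p'+\sigma p]$ is negative on the
real axis. They did not obtain the general upper bound in this way, and we
know of no proof of it other than the one in~\cite{Tyaglov}.

Here we prove all the inequalities displayed above for the whole class
$\LPs$, with multiplicities. The new step is to attach one interval to each
real zero of $Q$ at which $L\neq0$, and to read off the signs of $Q_1/Q$ at
the two ends of that interval. Each such interval either contributes a unit
to $2m-2m_1$ or contains a zero of $Q_1$. The zeroes of $\varphi''$ play no
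role, and all functions $\varphi$ are treated at once. Apart from Rolle's and
Rouch\'e's theorems and the maximum principle, we use only the classical
description of the Laguerre--P\'olya class.

Several ingredients are due to others. Multiplying $\varphi$ by
$e^{-\sigma z}$, where $\sigma$ is the largest value of $L$ at a real critical
point, and then descending on $m$, is Tyaglov's idea
\cite[Theorem~1.28 and Section~4]{Tyaglov}. The relation between the
multiplicities of a common zero of $Q$ and $Q_1$ is also found
in~\cite{Tyaglov}. Our sign computation is close to the computation of the
residues of $-L/Q$ in~\cite[Section~4]{GnatyukTyaglov}, made there under the
assumption $Q_1<0$. Lemma~\ref{lemma.infinity} is classical, its first part
being Jensen's computation. Lemma~\ref{lemma.count} is a form of the
Fourier--P\'olya count of critical zeroes (see~\cite{CCS2,Kim}). We prove
everything we need from this list.

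In Section~\ref{section.class}, we collect the basic properties of $\LPs$ and
express $2m-2m_1$ through the behaviour of $L$ on the real axis. In
Section~\ref{section.bounds}, we compare $\ZR(Q)$ with $\ZR(Q_1)$.
Section~\ref{section.Hawaii} contains the proof of the conjecture. The
supplementary estimates of~\cite[Section~5]{Tyaglov} for the classes
$U_{2n}^*$, $n\geqslant1$, are not considered here.

\section{The class $\LPs$. Definitions and basic properties}
\label{section.class}

\begin{definition}\label{def.class}
The Laguerre--P\'olya class $\LP$ consists of the functions
\begin{equation*}
g(z)=Cz^{k}e^{-az^2+bz}\prod_j\left(1-\frac{z}{\alpha_j}\right)e^{z/\alpha_j},
\end{equation*}
where $k\geqslant0$ is an integer, $a\geqslant0$, $b$ is real, $C$ and the
$\alpha_j$ are real and nonzero, and $\sum\alpha_j^{-2}<\infty$. The product
may be finite or empty. The class $\LPs$ consists of the functions
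$\varphi=pg$, where $g\in\LP$ and $p$ is a real polynomial without real
zeroes.
\end{definition}

By the theorem of Laguerre and P\'olya \cite[Chapter~VIII]{Levin}, an entire
function $g\not\equiv0$ is in $\LP$ if and only if it is a locally uniform
limit of real polynomials having only real zeroes.

As in~\cite{Tyaglov}, we always assume that $\varphi$ is not of the form
$Ce^{bz}$, since these are exactly the functions with $Q\equiv0$. The symbols
$L$, $Q$, $Q_1$, $m$, $m_1$ keep the meaning they had in the Introduction. By
$Z_E(f)$ we denote the number of zeroes of $f$ in a set $E$, counting
multiplicities, and by $|E|$ the number of points of $E$.

\subsection{Behaviour at infinity and at the poles}

Fix $R>0$ such that $R>2|w|$ for every nonreal zero $w$ of $\varphi$.

\begin{lemma}\label{lemma.infinity}
Let $\varphi\in\LPs$.
\begin{itemize}
\item[\emph{I.}] If $|z|\geqslant R$ and $\varphi(z)\neq0$, then $\Im L(z)<0$
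when $\Im z>0$, and $Q(z)<0$ when $z$ is real.
\item[\emph{II.}] $\varphi'\in\LPs$.
\end{itemize}
\end{lemma}

\begin{proof}
I. Logarithmic differentiation gives $\Im L(z)=-P(z)\Im z$, where
\begin{equation*}
P(z)=2a+\sum_{\alpha}\frac1{|z-\alpha|^2}
+2\sum_{w}\frac{|z-\Re w|^2-(\Im w)^2}{|z-w|^2\,|z-\overline w|^2}.
\end{equation*}
Here $\alpha$ runs over the real zeroes of $\varphi$ and $w$ over its zeroes
in the upper half-plane, with multiplicities. Dividing by $\Im z$ and letting
$\Im z\to0$, we get $Q=-P$ on the real axis. For $|z|\geqslant R$, every term
of the two sums is positive. If both sums are empty, then $a>0$, because
$\varphi$ is not of the form $Ce^{bz}$. Hence $P(z)>0$.

\vspace{1mm}

\noindent II. Write $\varphi=pg$ and $g=\lim g_n$, where the $g_n$ are real
polynomials with only real zeroes. For large $n$, the polynomial $(pg_n)'$
has at most $2m$ nonreal zeroes by Rolle's theorem, and they lie in the disc
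$|z|<R$ by part~I applied to $pg_n$. Write $(pg_n)'=p_nh_n$, where $p_n$ is
the monic polynomial formed from these zeroes. Along a subsequence, $p_n$
tends to a monic real polynomial $p_*$. Then $h_n$ converges uniformly on
every circle $|z|=\rho>R$, and so, by the maximum principle, on every compact
set. Its limit $h$ satisfies $\varphi'=p_*h$, and $h\in\LP$ by the
Laguerre--P\'olya theorem. It remains to move the real linear factors of
$p_*$ into $h$.
\end{proof}

At a zero $\alpha$ of $\varphi$ of multiplicity $k$, we have
$Q(z)=-k(z-\alpha)^{-2}+O(1)$. Together with Lemma~\ref{lemma.infinity}, this
shows that, on the real axis,
\begin{equation}\label{negative}
Q<0\quad\text{near}\ \pm\infty\ \text{and near each real zero of}\ \varphi.
\end{equation}
In particular, $\ZR(Q)$ is finite.

\subsection{The number of nonreal zeroes lost under differentiation}

Put
\begin{equation*}
B=\{\beta\in\mathbb{R}:L(\beta)=0\},\qquad
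X=\{x\in\mathbb{R}:Q(x)=0,\ L(x)\neq0\}.
\end{equation*}
The set $X$ is finite, $\varphi\varphi'\neq0$ on $X$, and
$\ZR(Q)=Z_B(Q)+Z_X(Q)$.

\begin{definition}\label{def.cells}
The points of $X$ and the real zeroes of $\varphi'$ cut the real axis into
open intervals, which we call \textit{cells}. A cell is \textit{rising} if
$Q>0$ in it and one of its ends is a zero of~$\varphi'$. For $x\in X$, let
$I_x$ be the cell adjacent to $x$ on the right if $L(x)<0$, and on the left
if $L(x)>0$. Let $X_0$ be the set of those $x\in X$ for which $I_x$ is rising.
\end{definition}

Inside a cell, $Q$ has no zeroes and only double poles, so it keeps its sign.
By~\eqref{negative}, a rising cell is bounded and $\varphi\neq0$ on its
closure. Thus $L$ increases strictly on this closure and vanishes at exactly
one end $\beta$. The other end $x$ lies in $X$, and the cell is either
$(x,\beta)$ with $L(x)<0$ or $(\beta,x)$ with $L(x)>0$. In both cases it
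is~$I_x$. Therefore, \textit{there are exactly $|X_0|$ rising cells, and each
has exactly one end in $B$.}

\begin{lemma}\label{lemma.count}
If $\varphi\in\LPs$, then
\begin{equation}\label{count}
2m-2m_1=Z_B(Q)+|X_0|.
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be the open upper half-plane and let $D=\{z\in H:|z|<R\}$. For $t>0$,
consider the equation $L(z)=it$. By Lemma~\ref{lemma.infinity}, all its
solutions in $H$ lie in $D$. It has none on $\partial D$, since $L$ is real or
infinite on the real axis. By Rouch\'e's theorem, the number $N$ of solutions
in $H$, counting multiplicities, does not depend on $t$. We compute $N$ twice.

As $t\to\infty$, these solutions approach the poles of $L$ in $\overline D$.
Near a zero $\alpha$ of $\varphi$ of multiplicity~$k$, there is exactly one
solution, and it satisfies $z-\alpha\sim-ik/t$. It lies in $H$ if
$\alpha\in H$, and below the real axis if $\alpha$ is real. So $N$ is the
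number of distinct zeroes of $\varphi$ in $H$.

As $t\to0$, the solutions approach the zeroes of $L$ in $\overline D$. Of the
$m_1$ zeroes of $\varphi'$ in $H$, exactly $m-N$ lie at zeroes of $\varphi$,
so $L$ has $m_1-(m-N)$ zeroes in $H$. Now let $\beta\in B$, and let
$L(z)\sim c(z-\beta)^s$ as $z\to\beta$. There are $s$ solutions near $\beta$,
with $z-\beta$ asymptotic to the $s$ values of $(it/c)^{1/s}$. None of these
values is real, and the number of them in $H$ is
\begin{equation*}
\kappa(\beta)=\lceil s/2\rceil\quad\text{if}\ c>0,\qquad
\kappa(\beta)=\lfloor s/2\rfloor\quad\text{if}\ c<0.
\end{equation*}
If $|\beta|\geqslant R$, then $s=1$ and $c<0$, so $\kappa(\beta)=0$. Hence
$N=m_1-(m-N)+\sum_{\beta\in B}\kappa(\beta)$, that is,
\begin{equation*}
2m-2m_1=\sum_{\beta\in B}2\kappa(\beta).
\end{equation*}

Finally, $Q(z)\sim sc(z-\beta)^{s-1}$, so $Z_{\{\beta\}}(Q)=s-1$. The number
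$2\kappa(\beta)-(s-1)$ equals $1$ if $s$ is even, $2$ if $s$ is odd and $c>0$,
and $0$ if $s$ is odd and $c<0$. In each case, this is the number of sides
of~$\beta$ on which $Q$ is positive, that is, the number of rising cells
ending at $\beta$. Summation over $B$ gives~\eqref{count}.
\end{proof}

\section{Bounds on the number of real critical points of the logarithmic
derivative}\label{section.bounds}

Subtracting~\eqref{count} from the equality $\ZR(Q)=Z_B(Q)+Z_X(Q)$, we obtain
\begin{equation}\label{excess}
\ZR(Q)-(2m-2m_1)=Z_X(Q)-|X_0|.
\end{equation}
Both bounds of the next theorem come from this identity.

\begin{theorem}\label{theorem.bounds}
For every $\varphi\in\LPs$, we have $\ZR(Q)\geqslant2m-2m_1$. Suppose, in
addition, that
\begin{equation}\label{condition}
L(x)L(y)>0\quad\text{for every cell}\ (x,y)\ \text{with both ends in}\ X.
\end{equation}
Then
\begin{equation}\label{upper}
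\ZR(Q)\leqslant2m-2m_1+\ZR(Q_1).
\end{equation}
\end{theorem}

\begin{proof}
Since $Z_X(Q)\geqslant|X|\geqslant|X_0|$, the lower bound follows
from~\eqref{excess}. If $X$ is empty, then so does~\eqref{upper}. Let $X$ be
nonempty.

Differentiating the identity $\varphi''/\varphi'=L+Q/L$, we get
$Q_1=Q+Q'/L-Q^2/L^2$. Hence, if $x\in X$ is a zero of $Q$ of multiplicity $r$,
then
\begin{equation}\label{local}
\frac{Q_1(z)}{Q(z)}=\frac{r}{L(x)(z-x)}+O(1)\qquad\text{as}\quad z\to x.
\end{equation}
In particular, $Q_1\not\equiv0$, so~\eqref{negative} applies to $\varphi'$
and $Q_1$ by Lemma~\ref{lemma.infinity}. Formula~\eqref{local} has two further
consequences. First, $Q_1$ vanishes at $x$ to order $r-1$, whence
\begin{equation}\label{at.X}
Z_X(Q_1)=Z_X(Q)-|X|.
\end{equation}
Second, close to $x$, \textit{the ratio $Q_1/Q$ is negative in $I_x$ and
positive on the other side of $x$.}

Let $x\in X\setminus X_0$, and let $y$ be the other end of $I_x$. We claim
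that $Q_1/Q>0$ in $I_x$ close to~$y$.
\begin{itemize}
\item If $y=\pm\infty$, then both $Q$ and $Q_1$ are negative near $y$.
\item If $\varphi'(y)=0$, then $Q_1<0$ near $y$, and $Q<0$ in $I_x$ because
$I_x$ is not rising.
\item If $y\in X$, then $L(x)L(y)>0$ by~\eqref{condition}. So $I_y$ leaves $y$
in the same direction as $I_x$ leaves $x$. Thus $I_x\neq I_y$, and the claim
follows from~\eqref{local} at the point $y$.
\end{itemize}
Since $Q$ keeps its sign in $I_x$ and $Q_1$ has no poles there, $Q_1$ has a
zero in $I_x$. The last case also shows that the cells $I_x$,
$x\in X\setminus X_0$, are distinct. They contain no points of $X$, so
by~\eqref{at.X},
\begin{equation*}
\ZR(Q_1)\geqslant Z_X(Q_1)+|X\setminus X_0|=Z_X(Q)-|X_0|.
\end{equation*}
By~\eqref{excess}, this is~\eqref{upper}.
\end{proof}

\begin{note}
Theorem~\ref{theorem.bounds} contains \cite[Theorem~3.16]{Tyaglov}.
\textit{Property~A} requires, for each real zero $\alpha$ of~$\varphi$, that
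$Q$ have no zeroes in at least one of the intervals $(\beta_1,\alpha)$ and
$(\alpha,\beta_2)$. Here $\beta_1<\alpha<\beta_2$ are the nearest zeroes of
$\varphi'$ on the two sides of $\alpha$, a missing one being replaced by
$-\infty$ or $+\infty$. If~\eqref{condition} fails for a cell $(x,y)$, then
$L$ changes sign in it without vanishing, and so has a pole
$\alpha\in(x,y)$. Since $\varphi'\neq0$ on $[x,y]$, we have
$x\in(\beta_1,\alpha)$ and $y\in(\alpha,\beta_2)$, and \textit{property~A}
fails at $\alpha$. This zero $\alpha$ is simple, so~\eqref{upper} also holds
whenever all real zeroes of $\varphi$ are multiple, as was observed
in~\cite{Tyaglov}.
\end{note}

\section{Proof of the Hawaii conjecture}\label{section.Hawaii}

\begin{theorem}
Let $\varphi\in\LPs$ be not of the form $Ce^{bz}$, and let $\varphi$ and
$\varphi'$ have $2m$ and $2m_1$ nonreal zeroes, counting multiplicities. Then
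\begin{equation*}
2m-2m_1\leqslant\ZR(Q)\leqslant2m.
\end{equation*}
\end{theorem}

\begin{proof}
The lower bound is part of Theorem~\ref{theorem.bounds}. We prove the upper
bound by induction on $m$, assuming it for all functions with fewer than $2m$
nonreal zeroes. (For $m=0$, this assumption is empty.)

If $Q$ has no real zeroes, there is nothing to prove. Otherwise, let $\sigma$
be the largest value of $L$ on the finite set of real zeroes of $Q$. Replacing
$\varphi(z)$ by $e^{-\sigma z}\varphi(z)\in\LPs$ changes neither $m$ nor $Q$,
and turns $L$ into $L-\sigma$. So we may assume that $L\leqslant0$ at all real
zeroes of $Q$, with equality at one of them, say $\beta$.

Now $Z_B(Q)\geqslant1$, so $m_1<m$ by~\eqref{count}. The function $\varphi'$
is in $\LPs$, and it is not of the form $Ce^{bz}$ because it vanishes at
$\beta$. Hence $\ZR(Q_1)\leqslant2m_1$ by the induction hypothesis. Since
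$L<0$ on $X$, condition~\eqref{condition} holds, and~\eqref{upper} gives
\begin{equation*}
\ZR(Q)\leqslant2m-2m_1+\ZR(Q_1)\leqslant2m.\qedhere
\end{equation*}
\end{proof}

\end{document}
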